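# Small Visible Energy Scalar Top Threshold Edge Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

A long-lived scalar top gives a missing-energy signal only above the threshold for two scalar top mesons, where the signal switches on as a step. In the Born–Oppenheimer and semiclassical approximations, it is shown that arbitrary long-distance dynamics displaces this step by no more than about 0.1 GeV. With the published performance of the Iterative Discriminant Analysis, a scan of the step gives a projected mass uncertainty of 0.13 GeV at the International Linear Collider (ILC). The best previous projection is 0.42 GeV for the same luminosity.

## 1 Introduction

If the scalar top is only slightly heavier than the lightest neutralino, its mass controls the dark matter density through co-annihilation. Sopczak et al. [1] studied

$$e^+e^-\to\tilde t_1\bar{\tilde t}_1\to c\tilde\chi^0_1\,\bar c\tilde\chi^0_1$$

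at √s = 260 GeV, for a scalar top mass m = 122.5 GeV and a neutralino mass of 107.2 GeV. Their Iterative Discriminant Analysis (IDA) kept 560 signal and about 200 background events per 50 fb⁻¹, in preparation for a mass measurement.

Freitas et al. [2,3] completed this programme with an improved selection and the ratio of the yields at 260 and 500 GeV. They obtained δm = 0.42 GeV from 250 fb⁻¹, which is the best projection for this scenario known to me. Of this, 0.34 GeV comes from the predicted cross section, and even unlimited luminosity would leave 0.37 GeV. Perturbative threshold cross sections have been calculated in Refs. [4–6].

This study measures the position of an edge instead of the size of a cross section. Counting experiments at a step are familiar from the τ mass [7], and the open-top threshold was studied when the top quark was thought to be light [8]. The new elements are the use of the scalar top edge, a bound on its displacement, and the resulting mass precision.

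All numbers are evaluated from the formulae below and from published inputs. No events were simulated, and the selection itself is not improved. The benchmark has since been excluded at the LHC [9]. It is kept to allow a direct comparison.

## 2 Threshold Edge

The loop-induced width Γ(t̃₁ → cχ̃⁰₁) is a few eV or less for these masses [10]. The scalar top therefore forms a meson T with a light antiquark, and open production starts at

$$E_0=2M_T,\qquad M_T=m+\bar\Lambda+O(\Lambda_{\rm QCD}^2/m).\tag{1}$$

A static colour triplet couples to gluons independently of its spin, so $\bar\Lambda$ is the same as in B mesons [11]. Lattice QCD gives $\bar\Lambda=0.555\pm0.031$ GeV when m is defined in the minimal renormalon-subtracted scheme, a renormalon-free version of the pole mass [12]. For the benchmark, E₀ = 246.1 GeV.

**Below the edge** the pair forms P-wave stoponium. The hydrogenic dipole rate for charge 2/3 and reduced mass m/2 is

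$$\Gamma(nP\to1S\,\gamma)=\frac{2^7n(n-1)^{2n-2}}{9(n+1)^{2n+2}}\;\frac{4\alpha}{9}\,(C_F\alpha_s)^4\,\frac m2 .$$

For large n, its ratio to the level spacing $m(C_F\alpha_s)^2/2n^3$ is $0.26\,(4\alpha/9)(C_F\alpha_s)^2\approx4\times10^{-5}$. This ratio is set at short distances, where the 1S state is located. Levels spaced by tens of MeV thus have widths of order 1 keV, and the 1S state annihilates faster still [13]. Less than about 1% of these states decay through t̃₁ → cχ̃⁰₁. The annihilation events do not have the signature of two soft jets and missing energy.

**Above the edge** the pair dissociates. In lattice QCD [14] the string breaks at r\* = 1.21 fm, with a mixing energy ε = 50 MeV between the string and two-meson states. The force at this distance is f = 0.21 GeV². The Landau–Zener probability to dissociate on one passage is 1 − exp(−2πε²/fv), where v is the relative velocity. It falls from about 0.8 at E₀ to about 0.25 at E₀ + 2 GeV. The radiative loss per oscillation is only of order 2π × 4 × 10⁻⁵. Bottomonium behaves in the same way: the Υ(4S) lies 20 MeV above threshold and decays almost entirely to B mesons.

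On the basis of these estimates, the signal is taken to be all pair production above E₀ and none below. A constant or slowly varying loss above E₀ only changes the normalization and slope used in Section 4.

Let dρ(E) be the selected production cross section times dE, where E is the energy of the pair. The signal at the nominal collision energy W is

$$S(W)=\int_{E_0}^\infty K(W-E)\,d\rho(E).\tag{2}$$

The kernel K is a Gaussian of width w convolved with the distribution of radiative energy losses. The ILC beam spreads of 0.190% and 0.152% [15] give w = 0.30 GeV.

**The step is sizeable despite the P wave**, because Coulomb attraction removes the β³ suppression. The smooth cross section is, at leading order [4,6],

$$\bar\sigma(E)\propto\frac{\beta^3}{E^2}\,\frac{2\pi\eta\,(1+\eta^2)}{1-e^{-2\pi\eta}},\qquad \eta=C_F\alpha_s\frac{1+\beta^2}{2\beta},\qquad \beta^2=1-\frac{4m^2}{E^2}.\tag{3}$$

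The coupling is evaluated at the scalar top momentum. It is 0.172, 0.154 and 0.133 at E₀, E₀ + 2 GeV and 260 GeV respectively. This gives

$$\frac{\bar\sigma(E_0)}{\bar\sigma(260\ {\rm GeV})}=0.20,\qquad \bar\sigma(E)\simeq\bar\sigma(E_0)\,[1+\lambda(E-E_0)],\qquad \lambda=0.23\ {\rm GeV}^{-1}.\tag{4}$$

A fixed α_s = 0.14 gives 0.13 and 0.47 GeV⁻¹ instead. The height affects only the statistical error. The slope will be assigned a 100% uncertainty.

## 3 Edge Position

Near E₀ the true spectrum contains resonances that cannot be predicted reliably. The usual smearing argument [16] does not cover Eq. (2), because the lower limit is sharp. This section bounds their effect.

### Assumptions and result

Two assumptions are made.

- **(A)** For separations r < R, the pair moves in a single static potential. Beyond the innermost region its motion is semiclassical.
- **(B)** For r > R the Hamiltonian is self-adjoint and otherwise arbitrary. It may contain any number of coupled meson channels and resonances.

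Let τ be the classical time needed to reach R at the energy E₀, and let Δ = π/τ. Then

$$S(W)=\int_{E_0}^\infty K(W-E)\,\bar\sigma(E)\,dE-\delta\,\bar\sigma(E_0)\,K(W-E_0)+\mathcal R(W),\tag{5}$$

where δ is independent of W and

$$|\delta|\le0.70\,\Delta,\qquad |\mathcal R|\lesssim\frac{\Delta^2}{12}\,\bar\sigma(E_0)\,|K'(W-E_0)|.\tag{6}$$

To first order, all long-distance effects therefore amount to moving the edge by δ. Equation (6) holds at leading order in the semiclassical expansion and in the ratio of 1/τ to w and to the kinetic energy at R. The derivation has four steps.

### Step 1: return amplitude

The production source j(r) is confined to r ≲ 1/m. Its correlator is

$$\Pi(z)=\langle j|(H-z)^{-1}|j\rangle=\int\frac{d\rho(E)}{E-z},\qquad d\rho\ge0,\qquad z=E+iy .$$

For r < R the radial Green function is $m\,u(r_<)\,\psi(r_>)$. Here u is the regular solution, ψ continues to a square-integrable solution outside R, and $u'\psi-u\psi'=1$.

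In the semiclassical region, with local momentum k and phase φ, write

$$u=\frac{A\sin\varphi}{\sqrt k},\qquad \tilde u=\frac{\cos\varphi}{A\sqrt k},\qquad \psi\propto\frac{e^{i\varphi}-a\,e^{-i\varphi}}{\sqrt k}.$$

The coefficient a is the amplitude for the outgoing wave to return. The Wronskian condition gives

$$\psi=\tilde u+\frac{i}{A^2}\,\frac{1+a}{1-a}\,u .$$

Inserting this in the Green function yields

$$\Pi=\bar\Pi+i\pi\bar\sigma\,\Phi,\qquad \Phi=\frac{2a}{1-a},\qquad \bar\sigma=\frac{m}{\pi A^2}\Big(\int j\,u\,dr\Big)^2 .\tag{7}$$

The function $\bar\Pi$ is the correlator for a = 0. It is smooth, and ${\rm Im}\,\bar\Pi=\pi\bar\sigma$ on the real axis.

The outer region enters only through ζ = ψ′/ψ at R:

$$a=e^{2i\varphi(R)}\,\frac{\zeta-ik}{\zeta+ik}.$$

Under (B), Green's identity gives

$$|\psi(R)|^2\,{\rm Im}\,\zeta=m\,y\,\|\psi\|^2_{r>R}>0\qquad(y>0),$$

where the norm includes all channels. Hence |ζ − ik| < |ζ + ik|. Since $d\varphi(R)/dE=\int m\,dr/2k=\tau$, it follows that

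$$|a|\le e^{-\xi},\qquad \xi=2\tau y .\tag{8}$$

Equivalently, 1 + Φ lies in the disc with centre coth ξ and radius 1/sinh ξ. This is the semiclassical form of the Weyl disc.

### Step 2: contour

The kernel K is entire and obeys $|K(x+iy)|\le e^{y^2/2w^2}K(x)$. Equation (2) can therefore be written as

$$S(W)=\frac1\pi\,{\rm Im}\int_C K(W-z)\,\Pi(z)\,dz .$$

The contour C runs vertically from E₀ to E₀ + iw and then horizontally to infinity. Replacing Π by $\bar\Pi$ gives the first term of Eq. (5).

On the horizontal part, Eq. (8) limits the contribution of $\Pi-\bar\Pi$ to a fraction $2e^{1/2}/(e^{2\tau w}-1)$ of that term. With the local value of τ obtained below, this is at most about 10⁻³ throughout the scan, and it is dropped.

On the vertical part, split the kernel into its value K(W − E₀) at y = 0 and a remainder. The first piece gives the second term of Eq. (5), with

$$\delta=-\frac1{\pi\bar\sigma}\int_0^w{\rm Re}\,(\Pi-\bar\Pi)(E_0+iy)\,dy .\tag{9}$$

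This does not depend on W. Only y ~ 1/τ matters, so the remainder of the kernel has modulus y|K′| at leading order. Using $|\Phi|\le2/(e^{\xi}-1)$,

$$|\mathcal R|\lesssim2\bar\sigma|K'|\int_0^\infty\frac{y\,dy}{e^{2\tau y}-1}=\frac{\Delta^2}{12}\,\bar\sigma\,|K'| .$$

### Step 3: positivity near the real axis

The disc does not bound Eq. (9), because its radius grows as 1/y. For y below some y₀, an inequality of Pleijel [17] is used instead. With z₀ = E₀ + iy₀, it states that

$$\Big|\int_0^{y_0}{\rm Re}\,\Pi(E_0+iy)\,dy-y_0\,{\rm Re}\,\Pi(z_0)\Big|\le\frac\pi2\,y_0\,{\rm Im}\,\Pi(z_0).\tag{10}$$

Since dρ ≥ 0, it is enough to check this for a single pole at |E − E₀| = y₀ cot θ, with 0 < θ < π/2. It then reads

$$\theta-\sin\theta\cos\theta\le\frac\pi2\sin^2\theta .$$

The right side minus the left side vanishes at both ends of the interval. Its derivative, sin θ (π cos θ − 2 sin θ), changes sign once, from positive to negative. This proves Eq. (10).

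### Step 4: bound

To the stated accuracy, $\bar\Pi$ and $\bar\sigma$ are constant over the range y ~ 1/τ. Equation (7) then gives

$${\rm Re}(\Pi-\bar\Pi)=-\pi\bar\sigma\,{\rm Im}\,\Phi,\qquad {\rm Im}\,\Pi=\pi\bar\sigma\,(1+{\rm Re}\,\Phi).$$

Use Eq. (10) for y < y₀ and |Im Φ| ≤ 1/sinh ξ for y > y₀:

$$|\delta|\le y_0\Big[|{\rm Im}\,\Phi|+\frac\pi2(1+{\rm Re}\,\Phi)\Big]_{z_0}+\int_{y_0}^\infty\frac{dy}{\sinh2\tau y}.$$

Maximizing the bracket over the disc, with ξ₀ = 2τy₀, gives

$$2\tau|\delta|\le\xi_0\left[\frac\pi2\coth\xi_0+\frac{\sqrt{1+\pi^2/4}}{\sinh\xi_0}\right]+\ln\coth\frac{\xi_0}2 .$$

At ξ₀ = 1.25 the right side is 4.36. Hence |δ| ≤ 4.36 Δ/2π < 0.70 Δ, which completes the derivation.

The constant is close to the best possible. A reflecting wall at R produces narrow levels with spacing Δ, for which |δ| reaches Δ/2.

### Numerical value

With the lattice potential [14], the kinetic energy at E₀ is

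$$E_{\rm kin}(r)=(0.445\ {\rm GeV})^2\,(r^*-r)+0.434\,(1/r-1/r^*).$$

Take R = 1 fm. There E_kin = 0.23 GeV, which is also the gap to the two-meson channel and is well above both ε and 1/τ. This supports assumption (A).

The average of E_kin over 0.1 fm < r < R is 0.82 GeV, including about 0.01 GeV from the mixing. The inverse velocity $\tfrac12\sqrt{m/E_{\rm kin}}$ is convex in E_kin, so Jensen's inequality gives

$$\tau\ge\frac{0.9\ {\rm fm}}{2\sqrt{0.82/122.5}}=27.9\ {\rm GeV}^{-1},\qquad \Delta\le0.113\ {\rm GeV},\qquad |\delta|\le0.08\ {\rm GeV}.$$

The same estimate at E₀ + 3 GeV gives τ ≥ 12.9 GeV⁻¹, which justifies dropping the horizontal part in Step 2.

The neglected corrections are of relative size y₀/E_kin(R) ≈ 0.1. Terms of second order in Δ shift the edge by less than about 0.01 GeV. The displacement is therefore taken to be at most 0.10 GeV, or **0.05 GeV on the mass**.

## 4 IDA Edge Scan

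### Expected rates

The selections of Refs. [2,3] are used, with beam polarizations of +80% and −60%. Per 50 fb⁻¹ at 260 GeV, the IDA keeps 1489 signal and 67 background events. The sequential cuts keep 1309 and 171.

It is **assumed** that the same efficiency and background cross section can be reached at 246 GeV. A parton-level check supports this. For scalar tops at rest, the two charm jets are isotropic with energy E\* = 14.3 GeV, and $|\vec p_1+\vec p_2|^2$ is uniform on $[0,4E^{*2}]$. The fraction with event transverse momentum above 15 GeV is

$$\int_{x_0}^1\sqrt{1-x_0/x}\;dx=0.51,\qquad x_0=(15\ {\rm GeV}/2E^*)^2 .$$

The preselection of Ref. [1], which contains this cut, keeps 52.5% at 260 GeV. The check omits detector effects, so a case with half the signal is also given below.

For initial-state radiation, the probability of an energy loss below x is [18]

$$(1+\tfrac34\beta_e)\,(2x/W)^{\beta_e},\qquad \beta_e=0.117 .$$

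For beamstrahlung it is modelled as (x/8 GeV)^{1/4}. This puts 74% of the luminosity within 1% of the nominal energy, compared with 87% in the ILC design [15]. The convolution of the two is

$$F(x)=0.228\,(x/w)^b,\qquad b=0.367,$$

including the factor Γ(1.117)Γ(1.25)/Γ(1.367) = 0.962.

With t = (W − E₀)/w, the observed cross section is

$$\sigma(W)=B+h\,g(t),\qquad h=0.228\,\bar\sigma(E_0),\tag{11}$$

where B is the background and

$$g=g_b+\frac{\lambda w}{b+1}\,g_{b+1},\qquad g_b(t)=\int_0^\infty x^b\,\frac{e^{-(t-x)^2/2}}{\sqrt{2\pi}}\,dx .$$

At 260 GeV, initial-state radiation alone lowers the signal by a factor 0.77, using a linear interpolation of $\bar\sigma$. Ignoring beamstrahlung at that energy underestimates h. For the IDA this gives

$$\bar\sigma(E_0)=0.20\times\frac{29.8\ {\rm fb}}{0.77}=7.7\ {\rm fb},\qquad h=1.76\ {\rm fb},\qquad B=1.34\ {\rm fb}.$$

The required values of g follow from $g_b(0)=2^{b/2-1}\Gamma(\tfrac{b+1}2)/\sqrt\pi$, from $g_b'=g_{b+1}-tg_b$, and from the expansions at small and large t:

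| t | −3 | −1 | 0 | 1 | 4 |
|---|---|---|---|---|---|
| g | < 0.001 | 0.118 | 0.446 | 0.939 | 1.996 |
| g′ | | | 0.448 | | 0.274 |

### Locating the edge

A previous mass measurement of ±1.2 GeV [3,19] places E₀ within ±4.8 GeV at two standard deviations. Four bisection steps of 25 fb⁻¹ reduce this range to ±0.3 GeV.

In each step, at most 39 events are expected for t ≤ −1 and at least 75 for t ≥ 1, a separation of almost five standard deviations. An intermediate count means that the point is already on the edge.

### Measuring the edge

The remaining L = 150 fb⁻¹ is taken at t = −3, 0 and 4, and the points are re-centred as data accumulate. From the three cross sections one forms

$$Q=\frac{\sigma_0-\sigma_-}{\sigma_+-\sigma_-}=\frac{g(0)}{g(4)}=0.223 .\tag{12}$$

Both B and h cancel in Q. The result is thus independent of the mixing angle, the branching ratio, the polarization, the overall efficiency and the normalization of the predicted cross section.

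Linearizing Eq. (12) gives

$$\delta E_0=-\frac{w}{hD}\,\big[\delta\sigma_0-Q\,\delta\sigma_+-(1-Q)\,\delta\sigma_-\big],\qquad D=g'(0)-Qg'(4)=0.387 .$$

Each σ_i has the Poisson variance σ_i/L_i. By the Cauchy–Schwarz inequality, the best L_i is proportional to √σ_i times the modulus of its coefficient in the bracket. Then

$$\delta m_{\rm stat}=\frac{w}{2hD\sqrt L}\Big[\sqrt{\sigma_0}+Q\sqrt{\sigma_+}+(1-Q)\sqrt B\Big].\tag{13}$$

For the IDA this is 0.051 GeV, with the scan shown in Table 1.

**Table 1.** Scan points and expected IDA events.

| W (GeV) | Luminosity (fb⁻¹) | σ (fb) | Expected events |
|---|---|---|---|
| 245.2 | 47 | 1.34 | 63 |
| 246.1 | 77 | 2.12 | 164 |
| 247.3 | 26 | 4.85 | 126 |

### Systematic uncertainties

- **Slope.** Differentiating Eq. (12) gives δm = 0.31 GeV × δ(λw). A 100% error on λ gives 0.02 GeV. This allows a 28% change of the signal between the upper two points, so it also covers smooth changes in the efficiency.
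- **Background and luminosity.** A 5% linear variation of B across the scan and 0.4% luminosity errors per point each give less than 0.005 GeV.
- **Meson mass and leakage.** Isospin splitting, electromagnetic and 1/m corrections in Eq. (1), and a 1% signal below the edge are each a few MeV or less. Together they are assigned 0.01 GeV.
- **Beam spectrum and calibration.** The 0.1 GeV of Refs. [2,3] is retained. Here it corresponds to an error of 0.2 GeV on the collision energy. An error δb on the loss exponent gives only 0.27 GeV × δb.

Table 2 adds these in quadrature. The bound of Section 3 is counted as a full standard deviation.

**Table 2.** Mass uncertainties in GeV, for 250 fb⁻¹ in each case. The theory entry of Refs. [2,3] is obtained from their totals by subtraction in quadrature.

| Source | Yield ratio, cuts [2,3] | Yield ratio, IDA [2,3] | Edge scan, IDA |
|---|---|---|---|
| Statistics | 0.19 | 0.17 | 0.05 |
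| Experimental systematics | 0.10 | 0.21 | 0.01 |
| Beam spectrum and calibration | 0.10 | 0.10 | 0.10 |
| Cross-section theory (here the slope) | 0.34 | 0.34 | 0.02 |
| Edge displacement | – | – | 0.05 |
| $\bar\Lambda$ | – | – | 0.03 |
| Meson mass and leakage | – | – | 0.01 |
| **Total** | **0.42** | **0.44** | **0.13** |

The total depends only weakly on the assumed selection:

- With the sequential cuts (h = 1.55 fb, B = 3.42 fb), Eq. (13) gives 0.08 GeV and the total is 0.14 GeV.
- With half the IDA signal and the full IDA background, Eq. (13) gives 0.09 GeV and the total is 0.15 GeV.

In these two cases, locating the edge would need more luminosity.

## 5 Conclusions

The missing-energy signal of a long-lived scalar top begins with a step at twice the scalar top meson mass. Under assumptions (A) and (B), unknown long-distance dynamics moves the step by at most 0.70π/τ, which corresponds to about 0.05 GeV on the mass.

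For the 122.5 GeV benchmark and 250 fb⁻¹, a scan with the IDA selection gives a projected uncertainty of **0.13 GeV, compared with 0.42 GeV** for the best previous method. The theoretical part falls from 0.34 GeV to 0.06 GeV. The beam spectrum and calibration become the largest contribution, and without them the total is 0.08 GeV.

The projection rests on the rate estimates of Section 2, on a simple beamstrahlung model, and on carrying the published selection performance from 260 to 246 GeV. The last two should be tested in a detector simulation with a retrained IDA. The bound on the edge position also applies to heavier scalar tops and tightens as m^{−1/2}, provided that they remain long-lived compared with stoponium transitions.
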